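\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\na}{\mathrm{na}}
\newcommand{\Bin}{\operatorname{Bin}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{How bright must a moving needle be? Sharp thresholds for the detection of dynamically evolving signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the detection of an $s$-sparse vector in $\R^n$ whose active components relocate independently with probability $p$ at each time step, from $m$ noisy measurements of single coordinates. Castro and T\'anczos gave an adaptive procedure for $m$ of order $n/s$, and conjectured the order of the critical signal strength under adaptive and non-adaptive sensing. We prove both conjectured orders for all $s=o(n)$ and all $p$. Unless both $s$ and $mp$ stay bounded, we also find the exact constants and the limiting optimal risk. The results extend to large samples. If $p$ is bounded away from one and $n/s\ll mp\ll(n/s)^2$, the squared critical strength for non-adaptive sensing is asymptotic to $2\log\frac1{1-p}\,\log(n/s)/\log(mps/n)$, and we give the corresponding formula for adaptive sensing. The two formulas agree once $mps/n$ is a power of $n/s$. The lower bounds are obtained by adding active components one at a time and dominating the posterior of the added component by CUSUM statistics.
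\end{abstract}

\section{Introduction}\label{sec:intro}

In many monitoring tasks a few items out of a large collection may be anomalous, and only one item can be inspected at a time. If the anomalies stay in place, a suspicious item can be measured until the doubt is removed. This is no longer possible when they move, as a frequency-hopping transmitter does. The evidence must then be collected before the anomaly leaves.

\citet{CT} proposed a model for this situation. A vector in $\R^n$ is either zero or has $s$ components equal to $\mu$, each of which moves with probability $p$ per time step. One coordinate is observed in Gaussian noise at each of $m$ steps. Their Theorem~3.1\footnote{Statement numbers refer to the arXiv version of \citet{CT}.} shows that an adaptive procedure has both error probabilities at most $\varepsilon$ if $m\ge 9(n/s)\log_2(3/\varepsilon)$ and
\begin{equation}\label{eqn:old}
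\mu\ge(1+o(1))\sqrt{\max\{4p\log(n/s),2\}}+\sqrt{2\log(4/\varepsilon)}\ .
\end{equation}
They stated a lower bound of the same order for $s=1$ and conjectured it for all $s$. For non-adaptive sensing they gave lower bounds at $p=0$ and $p=1$, and conjectured that the order $\sqrt{\log(n/s)}$ is needed for every $p$. They left the case $m\gg n/s$ open.

\paragraph{Contributions:}
We replace \eqref{eqn:old} by the exact threshold. Let $k=\lceil 2\log(n/s)/\mu^2\rceil$ and
\[
\Lambda_\ad=\frac{ms}{n}\,\kappa(\mu)\,(1-p)^{k-1}\ ,\qquad
\Lambda_\na=\frac{ms}{n}\,\max\Big\{p,\frac1k\Big\}\,(1-p)^{k-1}\ ,
\]
where $\kappa$ is the explicit function \eqref{eqn:kappa}. Suppose that $n/s\to\infty$, $mp\le(n/s)^{1+o(1)}$ and $s+mp\to\infty$. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that, up to an arbitrarily small relative change in $\mu$, the optimal risk is $1/(1+e^{\Lambda_\ad})+o(1)$ under adaptive sensing and $1/(1+e^{\Lambda_\na})+o(1)$ under non-adaptive sensing. For example, let $m\sim\lambda_0 n/s$ with $\lambda_0>b=\log\frac{1-\varepsilon}{\varepsilon}$, and let $1/\log(n/s)\ll p\ll1$. The adaptive threshold is then
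\[
\mu^2\sim\frac{2p\log(n/s)}{\log(\lambda_0/b)}\ .
\]
At the budget required for \eqref{eqn:old} this is less than $0.81\,p\log(n/s)$, compared with $4p\log(n/s)$.

The same theorems prove the two conjectured orders for all $s=o(n)$ and all $p$. For $p$ bounded away from one they give sharp thresholds up to $mp=o((n/s)^2)$, and the order of the threshold when $mp$ is larger but still polynomial in $n/s$. They also show that the explicit inequalities in Theorem~4.2(ii) and Conjecture~4.1 of \citet{CT} fail when $ms/n$ is large (Remark~\ref{rem:counter}). None of our proofs relies on those statements.

\paragraph{Related work:}
To our knowledge the bounds of \citet{CT} have not been improved. For static signals \citet{Castro} proved that adaptive detection requires $\mu^2\ge\frac{2n}{sm}\log\frac1{2\varepsilon}$. The case $p=1$ is essentially the sparse mixture problem of \citet{Ingster} and \citet{DJ}.

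The closest other work concerns the search for one atypical population among infinitely many static ones. \citet{Lai} showed that it is optimal to abandon a population as soon as its log-likelihood ratio becomes negative, which is the CUSUM rule of \citet{Page}. \citet{MTN} determined the sample complexity of this search up to constants, and showed that non-adaptive methods lose a logarithmic factor. Our adaptive procedure uses the same stopping rule, within the random querying scheme of \citet{CT}. The function $\kappa$ is classical in sequential analysis \citep{Siegmund}. Our non-adaptive tests are scan statistics, which have been analysed for blocks of deterministic length by \citet{ADH} and \citet{KW}.

The lower bounds borrow three general devices: Lindeberg's method of changing one term at a time, second-class particles \citep{Liggett}, and truncation of the likelihood ratio \citep{Ingster}. What is new is a truncation that keeps the exact constants under arbitrary adaptive designs.

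\paragraph{Organization:}
Section~\ref{sec:setup} describes the model. Section~\ref{sec:upper} gives the procedures and Section~\ref{sec:lower} the matching lower bounds. Explicit thresholds are derived in Section~\ref{sec:eval}, and Section~\ref{sec:end} lists what remains open.

\section{Problem setup}\label{sec:setup}

We call the elements of $[n]=\{1,\dots,n\}$ \emph{sites}. The signal has support $S^{(t)}\subset[n]$ at time $t$, and the observations are
\[
Y_t=\mu\1\{A_t\in S^{(t)}\}+W_t\ ,\qquad t\in[m]\ ,
\]
where $\mu>0$ and the $W_t$ are i.i.d.\ standard normal, independent of the signal. Under adaptive sensing the site $A_t$ is a possibly randomized function of the earlier data. Under non-adaptive sensing $(A_1,\dots,A_m)$ is chosen in advance, possibly at random.

\subsection{Signal dynamics}

The initial support is a uniformly chosen set of $s$ sites. At each step every active component independently moves with probability $p$, and otherwise stays. \citet{CT} describe two slightly different rules for the components that move. They occupy a uniformly chosen set of sites
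\begin{itemize}
\item outside $S^{(t)}$ (\emph{Version 1}, their formal definition), or
\item outside the set of components that stay (\emph{Version 2}, their description for $s=1$ and for $p=1$).
\end{itemize}
All our results hold for both versions. We write
\[
N=n/s\ ,\quad L=\log N\ ,\quad \lambda=m/N\ ,\quad q=1-p\ ,\quad \rho=\log(1/q)\ ,
\]
with the convention $0^0=1$. In both versions, given the past, an inactive site becomes active at the next step with probability between $p/N$ and $p/(N-1)$.

\subsection{The testing problem}

Under the null hypothesis $\P_0$ the support is always empty. Under the alternative $\P_1$ it evolves as above, and all parameters are known. The risk of a design and a possibly randomized test $\Psi$ is $\max_{i=0,1}\P_i(\Psi\ne i)$. For $\star\in\{\ad,\na\}$ let $R_\star(\mu)$ be the infimum of the risk over adaptive or non-adaptive procedures. It is non-increasing in $\mu$, because one can add noise to the data and rescale. For fixed $\varepsilon\in(0,1/2)$ put
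\[
\mu_\star=\inf\{\mu:R_\star(\mu)\le\varepsilon\}\ ,\qquad b=\log\frac{1-\varepsilon}{\varepsilon}\ .
\]

With $\Phi$ the standard normal distribution function, define
\begin{equation}\label{eqn:kappa}
\kappa(\mu)=\exp\Big(-2\sum_{j\ge1}\frac1j\,\Phi\big(-\mu\sqrt j/2\big)\Big)\ .
\end{equation}
This function is continuous and strictly increasing, and tends to $1$ at infinity. It satisfies $\kappa(\mu)\sim\mu^2/2$ as $\mu\to0$ \citep{Siegmund,CP}. Hence $\kappa(\mu)\asymp\bar\kappa:=\min\{1,\mu^2\}$. Let $k(\mu)=\lceil2L/\mu^2\rceil$ and
\[
\Lambda_\ad(\mu)=\lambda\,\kappa(\mu)\,q^{k(\mu)-1}\ ,\qquad
\Lambda_\na(\mu)=\lambda\max\{p,1/k(\mu)\}\,q^{k(\mu)-1}\ .
\]
Informally, a component stands out once it has been measured $k(\mu)$ times at the same site, and $\Lambda_\star$ is the expected number of times the best design achieves this. For $L\ge1$ we have
\begin{equation}\label{eqn:budget}
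\lambda\bar\kappa\le CL\big(\Lambda_\star(\mu)+\lambda p\big)\ .
\end{equation}
Indeed $k(\mu)\bar\kappa\le3L$, and either $k(\mu)p\le1/2$, in which case $q^{k(\mu)-1}\ge1/2$, or $1/k(\mu)<2p$.

All limits are taken along sequences of parameters with $N\to\infty$, and we pass to subsequences when convenient. The letters $c,C$ denote positive constants. We distinguish three regimes.
\begin{itemize}
\item \emph{Small samples:} $\lambda p\le N^{o(1)}$. This includes $m=O(n/s)$ with any $p\in[0,1]$.
\item \emph{Intermediate samples:} $\limsup p<1$, $\lambda p=N^{a+o(1)}$ for some $a\in(0,1]$, and $\lambda p=o(N)$.
\item \emph{Large samples:} $\limsup p<1$ and $cN\le\lambda p\le N^C$.
\end{itemize}

\section{Detection procedures}\label{sec:upper}

Each procedure repeatedly draws a uniform site and measures it for some time. The dynamics are Markov and invariant under permutations of the sites. Therefore the data from successive draws are i.i.d.\ under either hypothesis, as observed by \citet{CT}. The adaptive procedure repeats the following routine.

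\begin{quote}
\textbf{Probe} (parameters $k$ and $h\ge1$). Draw a uniform site and measure it repeatedly. Let $G_j$ be the sum of $\mu Y-\mu^2/2$ over the first $j$ measurements, and let $\tau=\inf\{j\ge1:G_j\le0\}$. Stop after $\tau\wedge k$ measurements. \emph{Signal} if $\tau>k$ and $G_k>h$.
\end{quote}

Let $\Q_\nu$ denote the law of i.i.d.\ $\mathcal N(\nu,1)$ measurements. For any random walk with continuous steps and $0<z<1$,
\[
1-\E[z^\tau;\tau<\infty]=\exp\Big(-\sum_{j\ge1}\frac{z^j}{j}\,\P(G_j\le0)\Big)
\]
\citep[Section~XII.7]{Feller}. Here $\Q_\mu(G_j\le0)=\Q_0(G_j>0)=\Phi(-\mu\sqrt j/2)$. Letting $z\uparrow1$, after dividing by $1-z$ in the case of $\Q_0$, gives
\begin{equation}\label{eqn:spitzer}
\Q_\mu(\tau=\infty)=1/\E_{\Q_0}\tau=\sqrt{\kappa(\mu)}=:\omega\ .
\end{equation}

\begin{lemma}\label{lem:probe}
A probe has the following properties.
\begin{itemize}
\item[(i)] Under $\P_0$ it signals with probability at most $2\omega e^{-h}$.
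\item[(ii)] Under $\P_1$ it signals with probability at least $N^{-1}q^{k-1}\omega\,\Q_\mu(G_k>h)$.
\item[(iii)] Under $\P_1$ its expected length is at most $\omega^{-1}\big(1+\frac{1+k\kappa(\mu)+kp}{N-1}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By a change of measure the probability is at most $e^{-h}\Q_\mu(\tau>k,G_k>h)$. Under $\Q_\mu$ the process $e^{-G_j}$ is a martingale, so from above $h$ the walk returns to $(-\infty,0]$ with probability at most $e^{-h}\le1/2$. Thus $\Q_\mu(\tau>k,G_k>h)\le2\omega$.

(ii) The site is active for $k$ consecutive steps with probability at least $q^{k-1}/N$. The events $\{\tau>k\}$ and $\{G_k>h\}$ are increasing in the measurements, so they are positively correlated under $\Q_\mu$ by Harris's inequality.

(iii) The site is initially active with probability $1/N$. In that case the length is stochastically at most $\tau\wedge k$ under $\Q_\mu$. The mean of the latter is at most
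\[
k\omega+\E_{\Q_\mu}[\tau;\tau<\infty]=k\omega+\E_{\Q_0}[\tau e^{G_\tau}]\le k\omega+\omega^{-1}\ .
\]
Otherwise let $\tau_0$ be the value of $\tau$ computed from the noise alone. The length is at most $\tau_0$ unless a component arrives within $\tau_0$ steps. Since $\tau_0$ is independent of the signal, this has probability at most $\omega^{-1}p/(N-1)$, and the length is always at most $k$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $N\to\infty$ and $\star\in\{\ad,\na\}$.
\begin{itemize}
\item[(i)] For small samples and any fixed $\delta\in(0,1)$,
\[
R_\star(\mu)\le\frac1{1+\exp\Lambda_\star((1-\delta)\mu)}+o(1)\ .
\]
\item[(ii)] For intermediate samples, $R_\star(\mu)\to0$ if $\mu^2\ge2\rho/\theta$ for a fixed $\theta\in(0,a)$.
\item[(iii)] For large samples, $R_\star(\mu)\to0$ if $\mu\sqrt m/N\to\infty$.
\end{itemize}
\end{theorem}

The main reason for the gain over \eqref{eqn:old} is that a procedure need not detect a component with a typical lifetime. It suffices to detect the longest-lived component it meets, and that lifetime grows with the budget. Part (iii) uses the sum test from Remark~3.1 of \citet{CT}, and is included for comparison with the lower bound.

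\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{(i):} Write $k=k((1-\delta)\mu)$, $\Lambda=\Lambda_\star((1-\delta)\mu)$ and $h=(1+\delta)L$. Since $k\mu^2/2\ge(1+2\delta)L$, we have $\Q_\mu(G_k>h)\to1$. If $\Lambda\to0$, a fair coin attains the bound. If $\Lambda\to\infty$, we can reduce $m$ so that $\Lambda$ converges to an arbitrarily large constant. We may therefore assume that $\Lambda$ has a finite positive limit. Then $\lambda\bar\kappa\le N^{o(1)}$ by \eqref{eqn:budget}. Either $kp\le1$, or the definition of $\Lambda$ gives $q^{k-1}\ge N^{-o(1)}$. In both cases $kp=O(L)$.

It suffices to construct, for each $\eta\in(0,1)$, a rule that signals with probability $o(1)$ under $\P_0$ and fails to signal with probability at most $e^{-(1-\eta)\Lambda}+o(1)$ under $\P_1$. Indeed, reject when the rule signals, and otherwise reject with probability $1/(1+e^\Lambda)$. Both error bounds then approach $1/(1+e^\Lambda)$ as $\eta\to0$.

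\emph{Adaptive sensing.} Run $T=\lfloor(1-\eta)m\omega\rfloor$ probes, or as many of them as the budget allows. We have $m\omega\ge m\kappa(\mu)\ge\Lambda N$, so $T\to\infty$. By Lemma~\ref{lem:probe}(i) the probability of a false signal is at most $2\lambda\kappa(\mu)N^{-\delta}\to0$.

Since $k\kappa(\mu)=O(L)$ and $kp=O(L)$, Lemma~\ref{lem:probe}(iii) shows that the total length of $T$ probes has mean at most $(1-\eta+o(1))m$. Each length is at most $k$, so the variance is $O(mk)$. Also $k/m=O(L/N)$. By Chebyshev's inequality all $T$ probes fit in the budget with probability $1-o(1)$. By Lemma~\ref{lem:probe}(ii), the probability that none of them signals is at most
\[
\exp\big(-(1-\eta-o(1))\lambda\kappa(\mu)q^{k-1}\big)\le e^{-(1-\eta)\Lambda}+o(1)\ .
\]

\emph{Non-adaptive sensing.} Split time into blocks and measure one uniformly drawn site throughout each block. We select some windows of $k$ consecutive times within blocks, and signal if the sum of $\mu Y-\mu^2/2$ over a selected window exceeds $h$. Under $\P_0$ each window does so with probability at most $N^{-1-\delta}$. A window during which the site is always active does so with probability $1-o(1)$.

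If $kp\le1$, use blocks of length $k$, each forming one window. Here $q^{k-1}\ge1/e$, so there are $O(N)$ windows. Each is active throughout with probability at least $q^{k-1}/N$, and $\lfloor m/k\rfloor q^{k-1}/N=\Lambda+o(1)$. This gives the required rule.

If $kp>1$, fix a large integer $J$ and use blocks of length $Jk$. Let $d=\lceil1/(Jp)\rceil\le k$, and select the windows starting at positions $1,1+d,1+2d,\dots$ of each block. There are $O(mp)\le N^{1+o(1)}$ windows in total, so false signals have probability $o(1)$. For $2\le r\le(J-2)k+1$, consider the event that the site is first active at position $r$ of the block and that this component stays for $k+d-2$ further steps. These events are disjoint, and each makes the site active throughout a selected window. Each has probability at least
\[
\Big(1-\frac1N\Big)\Big(1-\frac p{N-1}\Big)^{Jk}\frac pN\,q^{k+d-2}\ge\Big(1-\frac1J-o(1)\Big)\frac{p\,q^{k-1}}N\ .
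\]
The number of blocks tends to infinity, since $mp\ge\Lambda N$ and $kp=O(L)$. So no block signals with probability at most $e^{-(1-3/J)\Lambda}+o(1)$, and we take $J\ge3/\eta$.

\medskip
\emph{(ii):} Let $M=\log(mp)=(1+a+o(1))L$. Use non-adaptive blocks of length $k=\lceil\theta M/(\rho(1+\theta)^2)\rceil\asymp L/p$. There are $T=e^{M+o(L)}$ blocks. Reject if the sum of the measurements in some block exceeds $\sqrt{2k\log T}$. The type~I error is at most $T\Phi(-\sqrt{2\log T})\to0$. We have $\mu\sqrt k\ge\sqrt{2M}/(1+\theta)$, so under $\P_1$ each block leads to rejection with probability at least
\[
\frac{q^{k-1}}N\,\Phi\Big(\frac{\sqrt{2M}}{1+\theta}-\sqrt{2\log T}\Big)\ge\exp\Big(-L-\frac{\theta M}{(1+\theta)^2}-\frac{\theta^2M}{(1+\theta)^2}-o(L)\Big)\ .
\]
Multiplying by $T$ gives $\exp(M/(1+\theta)-L-o(L))$, which tends to infinity because $\theta<a$.

\medskip
\emph{(iii):} Measure independent uniform sites. Under $\P_1$ the number of active measurements is $\Bin(m,1/N)$, with mean $\lambda\to\infty$. Since $\mu\lambda/\sqrt m\to\infty$, rejecting when $\sum_tY_t>\mu\lambda/2$ has vanishing risk.
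\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $N\to\infty$ and $\star\in\{\ad,\na\}$.
\begin{itemize}
\item[(i)] For small samples, fix $\delta\in(0,1)$ and let $\Lambda=\Lambda_\star((1+\delta)\mu)$. Then $R_\star(\mu)\ge(1-\Lambda)/2-o(1)$. If $s+mp\to\infty$, then
\[
R_\star(\mu)\ge\frac1{1+e^{\Lambda}}-o(1)\ .
\]
\item[(ii)] For intermediate samples, $R_\star(\mu)\to1/2$ if $\mu^2\le2\rho/\theta$ for a fixed $\theta>a$.
\item[(iii)] For large samples, $R_\star(\mu)\to1/2$ if $\mu\sqrt m/N\to0$.
\end{itemize}
\end{theorem}

Each part matches the corresponding part of Theorem~\ref{thm:upper}. The condition $s+mp\to\infty$ cannot simply be dropped. If $s=1$, $p=0$ and $m=n$, every site can be inspected and the risk vanishes for large enough $\mu$, although $\Lambda\le1$.

We pass from the null to the alternative by adding one component at a time. The main step shows that each addition multiplies the probability of accepting the null by at least $1-\Lambda/s$, up to an additive error $o(1/s)$.

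\subsection{Adding one component}

Let $\chi=n/(n-2s)=1+o(1)$. Given integers $D_1,D_2,\ldots\ge0$, a \emph{needle} is a time-inhomogeneous Markov chain $X$ on $[n]\cup\{\dagger\}$, with $\dagger$ absorbing, of the following kind. At each step it either stays or jumps, possibly to the same site, and the jump times are recorded in its path. We require:
\begin{itemize}
\item[(N1)] The initial position, and the destination of each jump given the past, equals any given site with probability at most $\chi/n$.
\item[(N2)] Between times $t$ and $t+1$, the jump probability is at least $p$ from every site. It is at most $\chi p$ from all but at most $D_t$ sites.
\end{itemize}
A \emph{sojourn} is a stay at a site, from the initial time or a jump until the next jump. We label it $(i,r)$ by its site and its first time.

\begin{lemma}\label{lem:coupling}
Let $0\le j<s$, and in Version~1 assume $q\ge1/(N-1)$. Let $O^{(t)}$ be the support process with $j$ components, of which $D_t$ move between times $t$ and $t+1$. There is a process $X_t\notin O^{(t)}$ such that $O^{(t)}\cup\{X_t\}$ is the support process with $j+1$ components and, given the entire evolution of $O$, the process $X$ is a needle.
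\end{lemma}

\begin{proof}
Generate $O$ first, and construct $X$ forward in time with independent randomness. Take $X_1$ uniform outside $O^{(1)}$. Suppose $X_t=i$. Write $O^{(t+1)}=I\cup F$, where $I$ consists of the components that stay and $F$ of the $D_t$ destinations. If $i\in F$, the needle jumps.

In Version~1, if $i\notin F$ the needle jumps with probability $p/(1-\pi)$, where $\pi=D_t/(n-j)\le1/(N-1)\le q$. This number lies between $p$ and $\min\{1,\chi p\}$. The destination is uniform outside $O^{(t)}\cup F\cup\{i\}$. Given $I$ and the past, $i\in F$ has probability $\pi$, so site $i$ is vacated with probability exactly $p$. The newly occupied sites lie outside $O^{(t)}\cup\{i\}$, and by symmetry they form a uniform set of the appropriate size. This is the transition for $j+1$ components.

In Version~2 the needle tosses a coin with heads probability $p$, and jumps if it shows heads or if $i\in F$. The destination is uniform outside $O^{(t+1)}$. On heads, the new support consists of $I$ and a uniform set of $D_t+1$ other sites. On tails, it consists of $I\cup\{i\}$ and $D_t$ other sites, which are uniform by symmetry. This is again the required transition.

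In both versions each destination is uniform on at least $n-2s$ sites, which gives (N1). From sites that the needle cannot occupy, we define its transitions in any way consistent with (N1) and (N2).
\end{proof}

\subsection{The effect of one needle}

In this subsection $W_1,\dots,W_{m'}$, with $m'\le m$, are i.i.d.\ standard normal. The site $A_t$ is measurable with respect to $\mathcal F_{t-1}$, where $\mathcal F_t$ is generated by $W_1,\dots,W_t$ and independent initial randomness.

For $\nu>0$ and $x\ge6$, the \emph{CUSUM system} with parameters $(\nu,x)$ keeps a number $V(i)\in[1,x]$ for each site, initially $1$. At time $t$, let $V_t$ be the current value at $A_t$ and let $V_t^+=V_te^{\nu W_t-\nu^2/2}$. If $V_t^+>x$, the system raises an \emph{alarm} and resets $V(A_t)$ to $1$. Otherwise $V(A_t)$ becomes $\max\{1,V_t^+\}$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:cusum}
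The following hold for every design.
\begin{itemize}
\item[(i)] There is a random variable $M$ with $\E M=0$ and $\E M^2\le m'x^2(e^{\nu^2}-1)$ such that
\[
\Big(1-\frac{1+\log x}{x}\Big)\sum_{t\le m'}V_t^+\1\{V_t^+>x\}\le m'\kappa(\nu)+M\ .
\]
\item[(ii)] For $\gamma\in(0,1)$ we have $\E\sum_{t\le m'}V_t^\gamma\le C_\gamma m'$, where $C_\gamma$ depends only on $\gamma$.
\end{itemize}
\end{lemma}

Let $\ell_t=e^{\mu W_t-\mu^2/2}$. If a needle adds $\mu\1\{X_t=A_t\}$ to the $t$th observation, the likelihood ratio with respect to pure noise is
\[
Z=\sum_{\text{paths }X}\mathbf P(X)\prod_{t\le m':\,X_t=A_t}\ell_t\ ,
\]
where $\mathbf P$ is the law of the needle. This holds for adaptive designs too, since the design is the same function of the data under both laws.

\begin{lemma}\label{lem:needle}
Assume the hypotheses of one part of Theorem~\ref{thm:lower}, without the condition $s+mp\to\infty$. In part (i) assume that $\Lambda$ is bounded, and in parts (ii) and (iii) set $\Lambda=0$. There is a constant $\delta\in(0,1)$ such that
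\[
\E\Big(1-\frac{m'\Lambda}{ms}-Z\Big)_+=o(1/s)\ ,
\]
uniformly over $m'\le m$, over designs of the class $\star$, and over needles satisfying
\begin{equation}\label{eqn:good}
\sum_{r\le t}q^{\delta(t-r)}D_r\le sL^2\qquad\text{for all }t\le m'\ .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1]$ and $K\ge6$. At the end we let $\eta\to0$ and $K\to\infty$. In part (i) write $k=k((1+\delta)\mu)$, and assume that either $\mu\to\infty$ or $\mu$ is bounded. A non-adaptive design is treated as fixed, by conditioning on it.

\medskip
\emph{Step 1: parameters.} We choose a constant $\alpha>1$, a constant $\gamma\in(0,1)$ with $\gamma\le2/\alpha$, and numbers $x$ and $U$. Write $\zeta=(\alpha-1)\mu^2/2$ and $H=Ux^{1/\alpha}$. The choices will satisfy, for large $N$,
\begin{equation}\label{eqn:param}
H\le N^{1-c}\ ,\qquad m\bar\kappa\le x\ ,\qquad H^2m\bar\kappa\,x^{-\gamma}=o(N^2)\ .
\end{equation}

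In part (i) use the given $\delta$, and take $\alpha=1+\delta$, $x=N^{1+\delta^2/2}$ and $U=3Ke^{(k-1)\zeta}$. Then $U\le3KN^{\delta/(1+\delta)^2}$, and the first condition follows from
\[
\frac{\delta}{(1+\delta)^2}+\frac{1+\delta^2/2}{1+\delta}<1\ .
\]
By \eqref{eqn:budget} we have $m\bar\kappa\le N^{1+o(1)}$. The other two conditions therefore hold for $\gamma$ close to $1$.

In part (ii) we may decrease $\theta$ so that $\theta<1$ if $a<1$. Choose $\delta$ with $(1-\delta)\theta>a$, and take $\alpha=1+(1-\delta)\theta$, $x=N^{(1+a+\alpha)/2}$ and $U=3e^\zeta/\delta=O(1)$. Here $m\bar\kappa\le Cmp=N^{1+a+o(1)}$, which gives the first two conditions. For the third, take $\gamma$ close to $1$ if $a<1$. If $a=1$, take $\gamma=2/\alpha$ and use $mp=o(N^2)$.

In part (iii) take $\delta=1/2$, $\alpha=4$, $\gamma=1/2$, $x=N^3$ and $U=3e^\zeta/\delta$. Here $\mu^2=o(p)$ and $m\mu^2=o(N^2)$, so \eqref{eqn:param} holds. Note that $\zeta\le(1-\delta)\rho$ in both (ii) and (iii).

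\medskip
\emph{Step 2: truncation.} Run a \emph{main} CUSUM system with parameters $(\alpha\mu,x)$. In part (i) we also assign \emph{deadlines} to sojourns, by one of three rules.
\begin{itemize}
\item[(R1)] Non-adaptive sensing. A sojourn $(i,r)$ receives its deadline at time $r$. The deadline is the time of the $k$th measurement of site $i$ in $[r,m']$, if there is one.
\item[(R2)] Adaptive sensing with $\mu\to\infty$. At the first time $t$ at which a sojourn is measured, it receives the deadline $t+k-1$.
\item[(R3)] Adaptive sensing with $\mu$ bounded, so that $k\ge2$. Run an \emph{auxiliary} CUSUM system $\bar V$ with parameters $(\mu,K)$. At the first time $t$ during a sojourn at which this system raises an alarm at its site, the sojourn receives the deadline $t+k-1$.
\end{itemize}
There are no deadlines in parts (ii) and (iii).

Give each path the initial weight $\mathbf P(X)$. Round $t$ consists of three operations.
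\begin{itemize}
\item[(a)] Assign the deadlines due under (R1) or (R2). Discard every path whose sojourn at time $t$ has deadline $t$.
\item[(b)] Multiply the weights of the paths with $X_t=A_t$ by $\ell_t$. Discard these paths if the main system raises an alarm.
\item[(c)] Assign the deadlines due under (R3).
\end{itemize}
Let $Z_t$ be the total weight remaining after round $t$. Given the data, whether a path remains, and which factors it has collected, depend only on the path up to time $t$.

Define $\widetilde Z_t$ in the same way, with one addition. When a deadline is assigned, we immediately discard the paths on which that sojourn is going to last until its deadline. Then $\widetilde Z_{m'}\le Z_{m'}\le Z$. Let $\sigma$ be the first $t$ with $Z_t>1+\eta$, and $\sigma=\infty$ if there is none.

\medskip
\emph{Step 3: bounds on the weights.} Put $\iota_1=\chi$ and $\iota_{r+1}=\chi^2(1+\eta)p+\chi D_rH/n$. By \eqref{eqn:good}, the bound $L^2H/N\to0$ and the inequality $1-q^\delta\ge\delta p$, we have for large $N$
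\begin{equation}\label{eqn:B}
B_t:=\sum_{r\le t}\iota_rq^{t-r}\le1+2\eta\ ,\qquad \sum_{r\le t}\iota_rq^{\delta(t-r)}\le\frac3\delta\ .
\end{equation}
In the scheme defining $Z_t$, let $w_t/n$ be the weight of the paths with $X_t=A_t$ just before operation (b). We claim that the following hold for $t\le\sigma$.
\begin{itemize}
\item[(A)] At the start of round $t$, the paths beginning a sojourn at any given site at time $t$ have weight at most $\iota_t/n$.
\item[(B)] We have $w_t\le Ue^{-\zeta}V_t^{1/\alpha}$. After round $t$, the paths at any given site have weight at most $H/n$.
\end{itemize}

We argue by induction. For $t=1$, (A) is (N1). If (B) holds at a time $t<\sigma$, then by (N2) the paths that jump next have weight at most $\chi p(1+\eta)+D_tH/n$. Together with (N1) this gives (A) at time $t+1$.

Now assume (A) up to time $t$. At any moment of round $t$, let $\Pi_{i,r}$ be the product of the factors $\ell$ collected so far by the sojourn $(i,r)$. By (N2) and the Markov property, for each $d\ge t$,
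\begin{equation}\label{eqn:sojourn}
\text{the remaining paths on which $(i,r)$ lasts until time $d$ have weight at most }\frac{\iota_rq^{d-r}\Pi_{i,r}}n\ .
\end{equation}
If any such path remains, there has been no main alarm at $i$ since time $r$. Moreover,
\begin{equation}\label{eqn:tilt}
\ell_t=e^{\zeta}\,(V_t^+/V_t)^{1/\alpha}\ .
\end{equation}
Hence the product of the last $j$ factors in $\Pi_{i,r}$ is at most $e^{j\zeta}V(i)^{1/\alpha}$.

Under (R1) and (R2), a remaining sojourn has at most $k-1$ factors. It has at most $k-2$ if it is about to be measured in operation (b); for $k=1$ this means $w_t=0$. Under (R3), the same counts apply to the factors collected from the first auxiliary alarm of the sojourn onwards. The product of its earlier factors is at most the value $\bar V(i)\le K$ held before that alarm, or the current value if there has been no alarm. Summing \eqref{eqn:sojourn} over $r$ with $d=t$, and using $B_t\le3$, proves (B) in part (i).

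In parts (ii) and (iii), the sojourn has at most $t-r$ factors before operation (b), and at most one more afterwards. Since $qe^\zeta\le q^\delta$, the second bound in \eqref{eqn:B} proves (B). This completes the induction.

\medskip
\emph{Step 4: the measurements have a negligible effect.} Up to time $\sigma$, operation (b) changes the total weight by $\Delta_t/n$, where
\[
\Delta_t=w_t\big(\ell_t\1\{V_t^+\le x\}-1\big)\1\{t\le\sigma\}\ .
\]
Both $w_t$ and $\{t\le\sigma\}$ are $\mathcal F_{t-1}$-measurable. On this event, (B) and \eqref{eqn:tilt} give
\[
w_t\le H(V_t/x)^{1/\alpha}\ ,\qquad w_t\ell_t\le H(V_t^+/x)^{1/\alpha}\ .
\]
Write $\E_{t-1}$ for expectation given $\mathcal F_{t-1}$, and $e_t=x^{-1}\E_{t-1}[V_t^+;V_t^+>x]$. Since $\E_{t-1}\ell_t=1$, we obtain $|\E_{t-1}\Delta_t|\le He_t$. We also have
\[
\E_{t-1}\Delta_t^2\le H^2e_t+2\bar\kappa H^2(V_t/x)^\gamma\ .
\]
The first term bounds the contribution of an alarm. For the rest, if $\mu\le1$ use $\E(\ell_t-1)^2\le2\mu^2$ and $\gamma\le2/\alpha$. If $\mu>1$, use $(\ell_t-1)^2\le1+\ell_t^2$ and
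\[
\E_{t-1}\big[(V_t^+/x)^{2/\alpha};V_t^+\le x\big]\le\E_{t-1}(V_t^+/x)^\gamma\le(V_t/x)^\gamma\ .
\]

Lemma~\ref{lem:cusum} gives $\E\sum_te_t\le Cm\bar\kappa/x$ and $\E\sum_tV_t^\gamma\le Cm$. Let $\Gamma=\max_t|\sum_{r\le t}\Delta_r|$. By Doob's inequality and \eqref{eqn:param},
\[
\E\Gamma\le CH\Big(m\bar\kappa/x+\sqrt{m\bar\kappa\,x^{-\gamma}}\Big)=o(N)\ .
\]
The weights in the scheme defining $\widetilde Z$ are also predictable, and are no larger. So the corresponding quantity $\widetilde\Gamma$ obeys the same bound. Finally, $Z_t\le1+\Gamma/n$ for $t\le\sigma$, and Markov's inequality gives
\[
\P(\sigma\le m')\le\frac{\E\Gamma}{\eta n}=o(1/s)\ .
\]

\medskip
\emph{Step 5: the weight lost to deadlines.} Let $\Xi/n$ be the total weight removed from $\widetilde Z$ when deadlines are assigned. In that scheme no further weight is removed when a deadline is reached. Hence, on $\{\sigma=\infty\}$,
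\begin{equation}\label{eqn:Zlower}
Z\ge\widetilde Z_{m'}\ge1-\frac{\widetilde\Gamma}n-\frac\Xi n\ .
\end{equation}
In parts (ii) and (iii) we have $\Xi=0$, and the lemma follows. In part (i) we bound $\Xi$ on $\{\sigma=\infty\}$ using \eqref{eqn:sojourn}.

Under (R2), a sojourn that receives a deadline has $\Pi_{i,r}=1$. Thus
\[
\Xi\le\sum_tB_tq^{k-1}\le(1+2\eta)m'q^{k-1}\ ,
\]
and in this case $\kappa(\mu)\to1$.

Under (R3), a sojourn that receives a deadline at time $t$ has seen no earlier auxiliary alarm, so $\Pi_{i,r}\le\bar V_t^+$. By Lemma~\ref{lem:cusum}(i),
\[
\Xi\le(1+2\eta)q^{k-1}\sum_t\bar V_t^+\1\{\bar V_t^+>K\}\le\frac{(1+2\eta)\,q^{k-1}}{1-(1+\log K)/K}\,\big(m'\kappa(\mu)+M\big)\ .
\]
Since $\mu$ is bounded, $\E|M|\le C\sqrt{m\bar\kappa}=o(N)$.

Under (R1), let $d(i,r)$ be the deadline of $(i,r)$. Put $c_r=\sum_iq^{d(i,r)-r}$, summing over the sites for which a deadline exists, and $c_{m'+1}=0$. Summation by parts gives
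\[
\Xi\le\sum_r\iota_rc_r=\sum_rB_r\,(c_r-qc_{r+1})\ .
\]
Only the site $A_r$ contributes to $c_r-qc_{r+1}$. Suppose this site is measured at times $t_1<\dots<t_u$, and $r=t_j$. Put $y_l=q^{t_{l+1}-t_l}\in[0,q]$ for $l<u$, and $y_l=0$ for $l\ge u$. Then
\[
c_r-qc_{r+1}=y_j\cdots y_{j+k-2}\,(1-y_{j+k-1})\ge0\ .
\]
The sum of these terms over $j\le u$ is affine in each $y_l$. Its maximum over $[0,q]^{u-1}$ is therefore attained with every $y_l\in\{0,q\}$. At such a point the zeros split the $u$ measurements into groups. A group of size $v<k$ contributes nothing, and a group of size $v\ge k$ contributes
\[
q^{k-1}\big(1+(v-k)p\big)\le v\max\{p,1/k\}\,q^{k-1}\ .
\]
Summing over groups and sites gives $\Xi\le(1+2\eta)m'\max\{p,1/k\}q^{k-1}$.

In all three cases,
\[
\E\Big[\Big(\frac\Xi n-\frac{m'\Lambda}{ms}\Big)_+;\ \sigma=\infty\Big]\le\frac\Lambda s\Big(\frac{1+2\eta}{1-(1+\log K)/K}-1\Big)+o(1/s)\ .
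\]
Combine this with \eqref{eqn:Zlower} and Step~4, and then let $\eta\to0$ and $K\to\infty$.
\end{proof}

\subsection{From one needle to many}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In part (i) we may assume that $\Lambda$ is bounded, since the claims are trivial if $\Lambda\to\infty$. In the other parts set $\Lambda=0$. Fix a procedure with risk $R$. Let $\beta_j$ be the probability that it accepts the null when the signal has $j$ components. Then $\beta_0\ge1-R$ and $\beta_s\le R$. It suffices to prove that
\begin{equation}\label{eqn:goal}
\beta_s\ge\beta_0-\Lambda-o(1)\ ,\qquad\text{and}\qquad\beta_s\ge e^{-\Lambda}\beta_0-o(1)\quad\text{if }s+mp\to\infty\ .
\end{equation}
We first assume that Lemma~\ref{lem:coupling} applies.

\medskip
\emph{Condition \eqref{eqn:good} rarely fails.} The $D_t$ are i.i.d.\ $\Bin(j,p)$. Let $\Sigma_t$ be the left side of \eqref{eqn:good}. Since $e^u-1\le2u$ on $[0,1]$, we have $\E e^{\Sigma_t}\le e^{2s/\delta}$. If the condition first fails at time $t$, then $D_t\ge1$ and $\Sigma_{t-1}>sL^2-s$. These two events are independent. As $mp\le N^C$, the probability of a failure by time $m$ is at most
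\[
msp\,\exp(2s/\delta+s-sL^2)=o(1/s)\ .
\]

\medskip
\emph{Adding components.} Condition on the process $O$ of Lemma~\ref{lem:coupling}. With $j$ components, the variables $Y_t-\mu\1\{A_t\in O^{(t)}\}$ are i.i.d.\ standard normal. Since $X_t\notin O^{(t)}$, the conditional likelihood ratio for adding the needle is $Z$. Lemma~\ref{lem:needle} gives, uniformly in $j<s$,
\[
\beta_{j+1}=\E\big[Z\1\{\Psi=0\}\big]\ge(1-\Lambda/s)\beta_j-o(1/s)\ .
\]
Summing over $j$ proves the first inequality in \eqref{eqn:goal}. Iterating proves the second when $s\to\infty$.

\medskip
\emph{Bounded $s$ and $mp\to\infty$.} We add each needle in several stages. Fix a large integer $J$, and let $t_l=\lfloor lm/J\rfloor$. Let $\beta_{j,l}$ be the acceptance probability when the signal consists of $O$ and the sojourns of $X$ that begin by time $t_l$. Thus $\beta_{j,0}=\beta_j$ and $\beta_{j,J}=\beta_{j+1}$.

To compare stages $l-1$ and $l$, condition on $O$, on the first time $r>t_{l-1}$ at which a sojourn begins, and on the path of $X$ before $r$. If $r>t_l$, the two signals agree. Otherwise they differ by a needle that starts at time $r$ and is sent to $\dagger$ by its first jump landing after time $t_l$. The probability that it is still active after time $t_l+\lceil m/J^2\rceil$ is at most $e^{-mp/J^2}=o(1)$. Up to this error it acts on an interval of length $m'\le m/J+m/J^2+2$.

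Apply Lemma~\ref{lem:needle} on this interval, treating earlier data as initial randomness. Later data do not change the likelihood ratio. We obtain
\[
\beta_{j,l}\ge\Big(1-\frac{(1+1/J)\Lambda}{Js}\Big)\beta_{j,l-1}-o(1)\ .
\]
Iterating $Js$ times and letting $J\to\infty$ proves the second inequality in \eqref{eqn:goal}.

\medskip
\emph{Version 1 with $q<1/(N-1)$.} This case arises only in part (i), and then $\lambda\le N^{o(1)}$. Given the past supports and data, each site is active with probability at most $1/(N-1)$. So, with $\ell_t=e^{\mu Y_t-\mu^2/2}$,
\[
\mathcal L:=\frac{d\P_1}{d\P_0}=\prod_{t\le m}\big(1+\pi_t(\ell_t-1)\big)
\]
for predictable $\pi_t\in[0,1/(N-1)]$. If $k((1+\delta)\mu)=1$, then $\Lambda\sim\lambda$ and $\mathcal L\ge(1-\frac1{N-1})^m=e^{-\Lambda}+o(1)$.

Otherwise $\mu^2<2L/(1+\delta)^2$. With $\alpha=1+\delta$ this gives $\E_0|\ell_t-1|^\alpha\le2N^{\delta/(1+\delta)}$. The inequality $|1+u|^\alpha\le1+\alpha u+2|u|^\alpha$, valid for $1\le\alpha\le2$, yields
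\[
\E_0\mathcal L^\alpha\le\exp\big(4m(N-1)^{-1-\delta}N^{\delta/(1+\delta)}\big)\to1\ .
\]
Since $\E_0\mathcal L=1$ and $z^\alpha$ is strictly convex, $\mathcal L\to1$ in $\P_0$-probability. In both cases \eqref{eqn:goal} follows.
\end{proof}

\section{Evaluation of the thresholds}\label{sec:eval}

Since $1/(1+e^b)=\varepsilon$, the threshold for small samples is the point at which $\Lambda_\star(\mu)$ crosses $b$. We begin with the regime studied by \citet{CT}.

\begin{corollary}\label{cor:small}
Let $N\to\infty$ and $\lambda\to\lambda_0\in(b,\infty)$. For arbitrary $s$ and $p$,
\[
\mu_\ad^2\asymp1+pL\ ,\qquad\mu_\na^2\asymp L\ .
\]
If also $s+mp\to\infty$, the following hold.
\begin{itemize}
\item[(i)] If $pL\to z\in[0,\infty)$, then $\mu_\ad$ converges to the unique root of $\lambda_0\kappa(\mu)e^{-2z/\mu^2}=b$.
\item[(ii)] If $p\to0$ and $pL\to\infty$, then $\mu_\ad^2\sim2pL/\log(\lambda_0/b)$.
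\item[(iii)] If $p\to p_0\in(0,1]$, then $\mu_\ad^2\sim2L/k$, where $k$ is the largest integer with $\lambda_0(1-p_0)^{k-1}>b$.
\item[(iv)] If $p\to p_0\in[0,1]$, then $\mu_\na^2\sim2L/k$, where $k$ is the largest integer with
\[
\lambda_0\max\{p_0,1/k\}(1-p_0)^{k-1}>b\ .
\]
\end{itemize}
In (iii) and (iv) we exclude the discrete set of values $\lambda_0$ for which equality holds at some integer.
\end{corollary}

If $\lambda_0<b$ and $s+mp\to\infty$, no signal strength suffices, because $\Lambda_\star\le\lambda$. Thus $b\,n/s$ is the exact minimal budget to first order.

\begin{proof}
We apply part (i) of Theorems~\ref{thm:upper} and~\ref{thm:lower}. Let $\mu^2=u(1+pL)$. The bounds $1-(k-1)p\le q^{k-1}\le e^{-(k-1)p}$ show that $\Lambda_\ad/\lambda$ tends to $0$ as $u\to0$ and to $1$ as $u\to\infty$, uniformly in $p$ and $L$. Next, $kpq^{k-1}\le1$ gives $\Lambda_\na\le\lambda/k(\mu)$, with equality when $k(\mu)=1$. This proves the two orders.

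In (i), $\Lambda_\ad(\mu)\to\lambda_0\kappa(\mu)e^{-2z/\mu^2}$ for fixed $\mu$. In (ii), $\mu^2=2pL/u$ gives $\Lambda_\ad\to\lambda_0e^{-u}$. In (iii) and (iv), $\mu^2=2L/u$ gives $k(\mu)=\lceil u\rceil$ and $\kappa(\mu)\to1$. In each case take $\mu$ on either side of the stated value, and $\delta$ small.
\end{proof}

\begin{corollary}\label{cor:large}
Let $N\to\infty$, $\limsup p<1$ and $\lambda p=o(N)$, with $s$ arbitrary. Then
\begin{align*}
\mu_\ad^2&\sim\frac{2\rho L}{\log(\lambda\min\{1,pL\})}&&\text{if }\lambda\min\{1,pL\}\to\infty\ ,\\
\mu_\na^2&\sim\frac{2\rho L}{\log(\lambda p)}&&\text{if }\lambda p\to\infty\ .
\end{align*}
In the large sample regime, both $\mu_\ad$ and $\mu_\na$ are of order $N/\sqrt m$.
\end{corollary}

\begin{proof}
Along a subsequence the samples are either small or intermediate. For intermediate samples both expressions are asymptotic to $2\rho/a$, and part (ii) of the theorems applies. For small samples, let $y\to\infty$ be the argument of the logarithm, and put $\mu^2=2\rho L/(u\log y)$ with $u>0$ fixed. Then $q^{k(\mu)-1}\asymp y^{-u}$ and $k(\mu)p\to\infty$. In the adaptive case,
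\[
\lambda\kappa(\mu)\asymp\lambda\min\{1,pL/\log y\}=y^{1+o(1)}\ .
\]
So $\Lambda_\star(\mu)=y^{1-u+o(1)}$ in both cases. This tends to infinity for $u<1$ and to zero for $u>1$, and part (i) of the theorems applies. The last claim follows from part (iii).
\end{proof}

In particular, for fixed $p\in(0,1)$ and $n/s\ll m\ll(n/s)^2$, adaptivity does not improve the threshold to first order. For $p=0$ and $s,\lambda\to\infty$, solving $\Lambda_\star=b$ gives $\mu_\ad^2\sim2b/\lambda$ and $\mu_\na^2\sim2bL/\lambda$. The first formula sharpens the constant $\log\frac1{2\varepsilon}$ of \citet{Castro} in the present measurement model. The second has $\log(n/s)$ in place of the $\log(n/s^2)$ in Theorem~4.1(i) of \citet{CT}, as those authors suspected.

\begin{remark}\label{rem:counter}
For $s=1$, $p=1/2$, $\varepsilon=0.1$ and $16\le m=o(n^2)$, Theorem~4.2(ii) and Conjecture~4.1 of \citet{CT} assert that detection requires
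\[
\mu^2\ge(1+o(1))\frac{\log(n^2/m)}{24+12\log2}\ .
\]
This is false. For $m=\lceil n^{3/2}\rceil$, Theorem~\ref{thm:upper}(ii) gives vanishing risk for any constant $\mu^2>4\log2$. For $m=2^{71}n$, Theorem~\ref{thm:upper}(i) shows that $\mu^2=(\log n)/34$ suffices, whereas $24+12\log2<33$.

The error lies in their Lemma~4.1, which states that with probability above $1/4$ every sojourn has length at most a fixed multiple of $1/p$. The longest of about $mp$ geometric sojourns has length of order $\log(mp)/p$. Corollary~\ref{cor:small} shows that the order they predicted for fixed $ms/n$ is nevertheless correct.
\end{remark}

\section{Final remarks}\label{sec:end}

We have determined the sharp threshold for detecting a moving sparse signal under both sensing paradigms, from the smallest useful budget up to the order at which the sum of all measurements takes over. The following questions are not settled here.

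\medskip
\noindent\textbf{Remaining constants:} for large samples we obtain only the order of the threshold. The same is true when $s$ and $mp$ are both bounded, where it matters that sites can be sampled without replacement. We have not treated $p\to1$ with polynomially growing $\lambda$, where one expects a transition to the boundary of \citet{Ingster} and \citet{DJ}, nor superpolynomial $mp$.

\medskip
\noindent\textbf{Unknown parameters:} our procedures are tuned using $\mu$ and $p$, which the procedure of \citet{CT} does not require. It would be useful to know whether a single procedure attains the exact constants for all $p$.

\medskip
\noindent\textbf{Other dynamics:} Lemma~\ref{lem:needle} uses the fact that a jump spreads a component almost uniformly over the sites. If components can only move to neighbouring sites, evidence can be carried from one sojourn to the next, and a different argument is needed.

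\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:cusum}]
Let $G_j$ and $\tau$ be as in Section~\ref{sec:upper}, with $\nu$ in place of $\mu$. Let $\xi$ and $\xi'$ have the laws of $\sup_{j\ge0}e^{G_j}$ and $\sup_{j\ge1}e^{G_j}$ under $\Q_0$. Thus $\xi$ has the law of $\max\{1,\xi'\}$. Define
\[
g_\nu(v)=\E(v-\xi)_+\ .
\]
This function is convex, non-decreasing, $1$-Lipschitz and zero on $[0,1]$. The maximal inequality for the martingale $e^{G_j}$ gives $\P(\xi>u)\le1/u$. Hence
\begin{equation}\label{eqn:g}
v-1-\log v\le g_\nu(v)\le v\qquad(v\ge1)\ .
\end{equation}

We claim that, for $W$ standard normal and $v\ge1$,
\begin{equation}\label{eqn:poisson}
\E\,g_\nu\big(ve^{\nu W-\nu^2/2}\big)=g_\nu(v)+\kappa(\nu)\ .
\end{equation}
Take $\xi$ independent of $G_1$. By a change of measure the left side is $\E_{\Q_\nu}(v-\xi e^{-G_1})_+$. The law of $-G_1$ under $\Q_\nu$ is that of $G_1$ under $\Q_0$, so $\xi e^{-G_1}$ has the law of $\xi'$. For $v\ge1$,
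\[
(v-\xi')_+=(v-\max\{1,\xi'\})_++(1-\xi')_+\ .
\]
This proves \eqref{eqn:poisson} with the constant $\kappa'=\E(1-\xi')_+$ in place of $\kappa(\nu)$. To identify $\kappa'$, apply optional stopping to that identity and change measure again:
\[
\kappa'\,\E_{\Q_0}(\tau\wedge j)=\E_{\Q_0}\big[g_\nu(e^{G_j});\tau>j\big]=\E_{\Q_\nu}\big[e^{-G_j}g_\nu(e^{G_j});\tau>j\big]\ .
\]
Under $\Q_\nu$ we have $G_j\to\infty$. By \eqref{eqn:g} and dominated convergence, the right side tends to $\Q_\nu(\tau=\infty)$. Now \eqref{eqn:spitzer} gives $\kappa'=\kappa(\nu)$.

\medskip
\emph{(i):} The potential $\sum_ig_\nu(V(i))$ starts at zero and is non-negative. At time $t$ it changes by $g_\nu(V_t^+)\1\{V_t^+\le x\}-g_\nu(V_t)$. Therefore
\[
\sum_tg_\nu(V_t^+)\1\{V_t^+>x\}\le\sum_t\big(g_\nu(V_t^+)-g_\nu(V_t)\big)=:m'\kappa(\nu)+M\ .
\]
By \eqref{eqn:poisson}, $M$ is a sum of martingale differences. Since $g_\nu$ is $1$-Lipschitz and $V_t\le x$, each has variance at most $x^2(e^{\nu^2}-1)$. Finally, \eqref{eqn:g} gives $g_\nu(v)\ge v\,(1-(1+\log x)/x)$ for $v>x$.

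\medskip
\emph{(ii):} Let $g=g_{\gamma\nu}$ and $\vartheta=e^{-\gamma(1-\gamma)\nu^2/2}$. Then
\[
(V_t^+)^\gamma=\vartheta\,V_t^\gamma\,e^{\gamma\nu W_t-\gamma^2\nu^2/2}\ .
\]
By convexity $g(\vartheta v)\le\vartheta g(v)$, so \eqref{eqn:poisson} gives
\[
\E_{t-1}\,g\big((V_t^+)^\gamma\big)\le\vartheta\,g(V_t^\gamma)+\kappa(\gamma\nu)\ .
\]
The potential $\sum_ig(V(i)^\gamma)$ starts at zero, is non-negative, and can only be reduced by a reset. Hence
\[
(1-\vartheta)\,\E\sum_tg(V_t^\gamma)\le m'\kappa(\gamma\nu)\ .
\]
Both $1-\vartheta$ and $\kappa(\gamma\nu)$ are of order $\min\{1,\nu^2\}$, with constants depending only on $\gamma$. The claim follows, because $v\le2g(v)+2$ by \eqref{eqn:g}.
\end{proof}

\end{document}
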